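\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{vanishinglemma}{Vanishing Lemma}
\numberwithin{equation}{section}

\newcommand{\lra}{\longrightarrow}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Cliff}{\operatorname{Cliff}}
\newcommand{\OO}{\mathcal{O}}

\title[The K\"unneth formula and the secant conjecture]{The K\"unneth formula and Agostini's theorem on the secant conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Agostini proved the Green--Lazarsfeld secant conjecture in degree $2g+p-1$ for non-bielliptic curves of Clifford index at least two. We give a short proof of this theorem. An unwanted syzygy defines a map from a rank two bundle to a line bundle. The K\"unneth formula lets us extend this map, one point at a time, to a trivial bundle, where it has to vanish.
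\end{abstract}

\maketitle

\section{Introduction}

The secant conjecture of Green and Lazarsfeld \cite{GL86} relates the nonlinear syzygies of an embedded curve to its linearly dependent divisors. Take a smooth complex projective curve $C$ of genus $g$, an integer $p\geq 0$, and a nonspecial line bundle $L$ of degree $2g+p+1-c$, where $c\leq \Cliff(C)$. According to the conjecture, property $(N_p)$ holds for $L$ exactly when $L$ is $(p+1)$-very ample.

Green \cite{Gr1} settled the case $c=0$. Green and Lazarsfeld settled the cases $p=0$ in \cite{GL86} and $c=1$ in \cite{GL88}. General pairs $(C,L)$ were treated by Farkas and Kemeny \cite{FK}, and all line bundles of degree $g+2p+3$ on a general curve by Farkas \cite{Fa}. Our purpose is to give a simpler proof of the following result for $c=2$.

\begin{maintheorem}[Agostini \cite{Ag}]
Suppose that $\Cliff(C)\geq 2$ and that $C$ is not bielliptic. A line bundle $L$ of degree $2g+p-1$ on $C$ satisfies $(N_p)$ if and only if it is $(p+1)$-very ample.
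\end{maintheorem}

Agostini projects from $g-4$ general points and studies a Buchsbaum--Rim complex of tautological bundles on the symmetric square of $C$. This leaves the case $g=p+4$, for which he carries out the computation again in families. More recently, Lee, Li and Park \cite[Theorem 3.13, Corollary 3.15]{LLP} found a proof with no exceptional case. They resolve the kernel of a degenerate evaluation map on the symmetric product $C_{g-2}$ by a Buchsbaum--Rim complex, and they deduce the theorem from a formula for the relevant Betti number.

Like these authors, we start from Green's duality theorem and the Martens--Mumford theorem. The rest of the work is done by an extension argument. For $1\leq n\leq g$, consider the open subset
\begin{equation}\label{eq:X}
X=\{(x_1,\dots,x_n)\in C^n \mid h^0(C,x_1+\dots+x_n)=1\}
\end{equation}
of the Cartesian product. Let $M_n$ be the vector bundle of rank $g-n$ on $X$ whose fibers are the spaces $H^0(C,K_C-x_1-\dots-x_n)$.

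\begin{vanishinglemma}
Assume that $n\geq 3$ and that $C^n\setminus X$ has codimension at least three. If $A$ is a line bundle on $C$ with $H^0(C,A+x)=0$ for all $x\in C$, then
\[
\Hom_X(M_n,A^{\boxtimes n})=0.
\]
\end{vanishinglemma}

To see how this is used, put $n=g-c$ and $A=L-K_C$. If $(N_p)$ fails, duality gives a nonzero Koszul cycle, and writing this cycle as a sum of determinants gives a nonzero section of $M_n\otimes(\det M_n)^{-1}\otimes A^{\boxtimes n}$. For $c=0$ this is absurd, because $M_n=0$. For $c=1$ we get a section of $A^{\boxtimes n}$, which extends to $C^n$ by Martens' theorem. Then $A$ is effective, and $L$ is not $(p+1)$-very ample.

For $c=2$ we get a nonzero map $M_n\to A^{\boxtimes n}$, which the Vanishing Lemma forbids. Indeed, its hypothesis on $X$ follows from the Martens--Mumford theorem, and its hypothesis on $A$ says that $L$ is $(p+1)$-very ample. To prove the lemma, we drop the points $x_n,\dots,x_1$ in turn and extend the map at each step. The obstructions lie in the $H^1$ of line bundles, and they vanish by the K\"unneth formula.

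Thus we need neither symmetric products and the cohomology of their tautological bundles, nor the description of Koszul cohomology in these terms \cite{Vo,EL}, nor the Buchsbaum--Rim complex. Duality is used only on the curve itself.

Several of the ideas are borrowed. The passage from $L$ to $L-K_C$ through a determinant is in \cite{Ag}. Letting all $g-2$ points move is the approach of \cite{LLP}, the work closest to ours. Viewing Koszul cycles as sections on Cartesian products goes back to Green \cite{Gr2}. The exact sequences of Lemma \ref{lem:flag}, and the device of fixing one coordinate, come from Rathmann's work on the gonality conjecture \cite[proof of Theorem 3.1]{Ra}; see also \cite[Proposition 3.1]{LLP}. There they serve to kill higher cohomology when $H^1(C,A)=0$. We use them in the opposite situation $H^0(C,A)=0$, where only $H^0$ and $H^1$ matter, so that the locus $C^n\setminus X$ can simply be discarded.

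Section \ref{sec:background} contains the standard facts that we use, and Section \ref{sec:vanishing} the proof of the Vanishing Lemma. In Section \ref{sec:secant} we prove the Main Theorem, and we close by showing that the method also gives cases of the conjecture for every larger $c$.

\section{Background}\label{sec:background}

Line bundles on $C$ are written additively, and $A^{\boxtimes n}=\pr_1^*A\otimes\dots\otimes\pr_n^*A$. A set of negative dimension is empty, and the empty set has infinite codimension. Throughout, $1\leq c\leq g-1$, the line bundle $L$ is nonspecial of degree $2g+p+1-c$, and $n=g-c$. Only $c=2$ is needed for the Main Theorem.

\subsection{Secant divisors}

The bundle $L$ is \emph{$(p+1)$-very ample} if each effective divisor of degree $p+2$ imposes independent conditions on $H^0(C,L)$. The following reformulation is well known.

\begin{lemma}\label{lem:secant}
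Put $A=L-K_C$. Then $L$ is $(p+1)$-very ample if and only if $H^0(C,A+\xi)=0$ for all effective divisors $\xi$ of degree $c-1$.
\end{lemma}
\begin{proof}
As $L$ is nonspecial, an effective divisor $D$ of degree $p+2$ imposes dependent conditions exactly when $h^1(C,L-D)=h^0(C,D-A)$ is positive. Since $\deg(D-A)=c-1$, this means that $D\in|A+\xi|$ for some effective $\xi$ of degree $c-1$.
\end{proof}

\subsection{Syzygies and duality}

For a line bundle $B$, the group $K_{i,q}(C,B,L)$ is the cohomology of the Koszul complex at $\wedge^iH^0(C,L)\otimes H^0(C,B+qL)$. \emph{Property $(N_p)$} means that $L$ is globally generated and that $K_{i,q}(C,\OO_C,L)=0$ for all $i\leq p$ and $q\geq 2$. When $L$ is globally generated and $h^0(C,L)=r+1$, Green's duality theorem \cite[Theorem 2.c.6]{Gr1} gives
\[
K_{i,q}(C,\OO_C,L)^\vee\cong K_{r-1-i,2-q}(C,K_C,L).
\]
This leads us to the Koszul differentials
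\begin{align*}
d_m\colon \wedge^mH^0(C,L)\otimes H^0(C,K_C)&\lra \wedge^{m-1}H^0(C,L)\otimes H^0(C,K_C+L),\\
f_1\wedge\dots\wedge f_m\otimes\omega&\longmapsto\sum_i(-1)^if_1\wedge\dots\wedge\widehat{f_i}\wedge\dots\wedge f_m\otimes f_i\omega.
\end{align*}

\begin{lemma}\label{lem:duality}
If $L$ is globally generated, then it satisfies $(N_p)$ if and only if $d_n$ is injective.
\end{lemma}
\begin{proof}
We have $r-1=n+p$, and $H^0(C,K_C-jL)=0$ for $j\geq1$. By duality, $K_{i,q}(C,\OO_C,L)$ is zero for $q\geq 3$, and it is dual to $\ker d_{n+p-i}$ for $q=2$. So $(N_p)$ says that $d_m$ is injective for all $m\geq n$. Contraction with a linear form on $H^0(C,L)$ anticommutes with the differentials, and a nonzero element of $\ker d_{m+1}$ has some nonzero contraction. Hence the injectivity of $d_m$ implies that of $d_{m+1}$.
\end{proof}

\subsection{Moving divisors}\label{sec:mumford}

The Martens--Mumford theorem \cite[Theorems IV.5.1, IV.5.2]{ACGH} gives
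\begin{equation}\label{eq:mumford}
\dim W^1_{g-2}(C)\leq g-6
\end{equation}
whenever $g\geq5$ and $C$ is not hyperelliptic, trigonal, bielliptic or a smooth plane quintic.

In every component of the locus of effective divisors of degree $n$ with $h^0\geq 2$, the general member has $h^0=2$ \cite[Lemma IV.1.7]{ACGH}. So this locus has dimension at most $\dim W^1_n(C)+1$. For the open set $X$ of \eqref{eq:X}, it follows that
\begin{equation}\label{eq:codim}
\dim W^1_{g-c}(C)\leq g-2c-2\quad\Longrightarrow\quad\operatorname{codim}(C^n\setminus X)\geq c+1.
\end{equation}
Since $C^n$ is smooth, the cohomological form of Hartogs' theorem \cite[Proposition 1.11, Theorem 3.8]{Ha} applies to every vector bundle $F$ on $C^n$:
\begin{equation}\label{eq:hartogs}
H^j(X,F)\cong H^j(C^n,F)\qquad\text{for } j\leq\operatorname{codim}(C^n\setminus X)-2.
\end{equation}

\section{A vanishing result on Cartesian products}\label{sec:vanishing}

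Write $\Delta_{ik}=\{x_i=x_k\}\subseteq C^n$ and $\Delta=\sum_{i<k}\Delta_{ik}$. For $1\leq k\leq n$, define the line bundle
\[
\Lambda_k=\pr_k^*K_C\otimes\OO_{C^n}(-\Delta_{1k}-\dots-\Delta_{k-1,k}).
\]

\begin{lemma}\label{lem:flag}
On $X$ there is a flag of subbundles $M_n\subset\dots\subset M_0=H^0(C,K_C)\otimes\OO_X$, where $M_k$ has fibers $H^0(C,K_C-x_1-\dots-x_k)$, and there are exact sequences
\begin{equation}\label{eq:flag}
0\lra M_k\lra M_{k-1}\lra\Lambda_k\lra 0.
\end{equation}
In particular, $(\det M_n)^{-1}\cong\Lambda_1\otimes\dots\otimes\Lambda_n\cong K_C^{\boxtimes n}(-\Delta)$.
\end{lemma}
\begin{proof}
Let $\Gamma_i\subseteq C\times X$ be the graph of the $i$-th coordinate, and let $M_k$ be the pushforward to $X$ of $\pr_C^*K_C(-\Gamma_1-\dots-\Gamma_k)$. By Riemann--Roch, $h^0(C,K_C-x_1-\dots-x_k)=g-k$ at every point of $X$. So $M_k$ is a vector bundle with the stated fibers, by Grauert's theorem. Restriction to $\Gamma_k\cong X$ gives a map $M_{k-1}\to\Lambda_k$ with kernel $M_k$. On fibers this map is evaluation at $x_k$, which is onto because the dimension drops from $g-k+1$ to $g-k$.
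\end{proof}

\begin{proof}[Proof of the Vanishing Lemma]
The restriction of $\Lambda_k^{-1}\otimes A^{\boxtimes n}$ to the fiber of $\pr_k\colon C^n\to C$ over a point $x$ is
\[
(A+x)^{\boxtimes(k-1)}\boxtimes A^{\boxtimes(n-k)}.
\]
There are $n-1\geq2$ factors, and none of them has a nonzero section. By the K\"unneth formula, $H^0$ and $H^1$ vanish on every fiber. The Leray spectral sequence and \eqref{eq:hartogs} now give
\[
\operatorname{Ext}^1_X(\Lambda_k,A^{\boxtimes n})\cong H^1(C^n,\Lambda_k^{-1}\otimes A^{\boxtimes n})=0 .
\]
Hence, by \eqref{eq:flag}, every map $M_k\to A^{\boxtimes n}$ extends to $M_{k-1}$. It follows that every map $M_n\to A^{\boxtimes n}$ extends to the trivial bundle $M_0$. The extension is zero, because \eqref{eq:hartogs} gives $H^0(X,A^{\boxtimes n})\cong H^0(C,A)^{\otimes n}=0$.
\end{proof}

\section{The secant conjecture}\label{sec:secant}

From now on $A=L-K_C$. We first turn Koszul cycles into sections on $X$.

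\begin{lemma}\label{lem:cycles}
The space $\ker d_n$ embeds in $H^0\big(X,M_n\otimes(\det M_n)^{-1}\otimes A^{\boxtimes n}\big)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:flag}, the bundle in question is $M_n\otimes L^{\boxtimes n}(-\Delta)$. Antisymmetrization embeds $\wedge^nH^0(C,L)$ in $H^0(C^n,L^{\boxtimes n})$, and the resulting sections vanish on $\Delta$. As $X$ is dense in $C^n$, we obtain an injection
\begin{align*}
\wedge^nH^0(C,L)\otimes H^0(C,K_C)&\lra H^0\big(X,M_0\otimes L^{\boxtimes n}(-\Delta)\big),\\
\gamma=f_1\wedge\dots\wedge f_n\otimes\omega&\longmapsto s_\gamma=\omega\otimes\det\big(f_i(x_j)\big).
\end{align*}
Fix a point $(x_1,\dots,x_n)\in X\setminus\Delta$ and trivialize $L$ at each $x_j$. The value of $s_\gamma$ at this point is then a differential form on $C$. Expanding the determinant along the $k$-th column shows that this form takes at $x_k$ the value
\[
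\sum_i(-1)^{i+k}\,(f_i\omega)(x_k)\,\det\big(f_a(x_b)\big)_{a\neq i,\,b\neq k},
\]
which is a linear function of $d_n\gamma$. Thus, for any $\gamma\in\ker d_n$, the form vanishes at all of $x_1,\dots,x_n$. In other words, $s_\gamma$ takes values in the subbundle $M_n\otimes L^{\boxtimes n}(-\Delta)$ over $X\setminus\Delta$, and therefore over all of $X$.
\end{proof}

\subsection{The case $c=2$}

\begin{proof}[Proof of the Main Theorem]
Since $\Cliff(C)\geq2$, the curve has genus $g\geq5$ and is not hyperelliptic, trigonal or a plane quintic. It is not bielliptic either, so $C^n\setminus X$ has codimension at least three by \eqref{eq:mumford} and \eqref{eq:codim}. Moreover $n=g-2\geq3$, and $L$ is nonspecial because $\deg L\geq 2g-1$.

Assume that $L$ is $(p+1)$-very ample. Then $L$ is globally generated, and $H^0(C,A+x)=0$ for all $x\in C$ by Lemma \ref{lem:secant}. The bundle $M_n$ has rank two, so $M_n\otimes(\det M_n)^{-1}\cong M_n^\vee$. Lemma \ref{lem:cycles} and the Vanishing Lemma give
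\[
\ker d_n\hookrightarrow\Hom_X(M_n,A^{\boxtimes n})=0,
\]
and $(N_p)$ follows from Lemma \ref{lem:duality}.

The converse is the classical construction of Green and Lazarsfeld \cite[Appendix]{Gr1}. Assume that $L$ is globally generated but not $(p+1)$-very ample. By Lemma \ref{lem:secant}, there is a nonzero $t\in H^0(C,A+x)$ for some $x\in C$. Take a basis $\omega_0,\dots,\omega_n$ of $H^0(C,K_C-x)$. The sections $t\omega_i\in H^0(C,L)$ are linearly independent, so
\[
\gamma=\sum_{i=0}^n(-1)^i\,t\omega_0\wedge\dots\wedge\widehat{t\omega_i}\wedge\dots\wedge t\omega_n\otimes\omega_i
\]
is nonzero. The terms of $d_n\gamma$ cancel in pairs, since $(t\omega_i)\omega_j=(t\omega_j)\omega_i$. Hence $(N_p)$ fails by Lemma \ref{lem:duality}.
\end{proof}

\subsection{Concluding remarks}

At the end of \cite{Ag}, Agostini raises the problem of treating larger $c$ for curves on which $W^1_{g-c}(C)$ has the expected dimension. Farkas \cite[Theorem 1.1]{Fa} solved it for $p=g-c-2$ and all $g\geq 2c+1$. By fixing several coordinates instead of one, we obtain the difficult implication for every $p$, provided that $g\geq 3c-1$.

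\begin{theorem}
Suppose that $c\geq1$, $g\geq3c-1$ and $\dim W^1_{g-c}(C)\leq g-2c-2$. Then every nonspecial $(p+1)$-very ample line bundle $L$ of degree $2g+p+1-c$ satisfies $(N_p)$.
\end{theorem}
\begin{proof}
Now $M_n$ has rank $c$, so by Lemmas \ref{lem:duality} and \ref{lem:cycles} it is enough to show that $\wedge^{c-1}M_n^\vee\otimes A^{\boxtimes n}$ has no nonzero section on $X$. Put $T=(M_0/M_n)^\vee$. The sequence of vector bundles $0\to T\to M_0^\vee\to M_n^\vee\to0$ gives a left resolution of $\wedge^{c-1}M_n^\vee$ with $j$-th term $\Sym^jT\otimes\wedge^{c-1-j}M_0^\vee$. Since $M_0$ is trivial, it suffices to prove that
\[
H^j(X,\Sym^jT\otimes A^{\boxtimes n})=0\qquad\text{for }0\leq j\leq c-1.
\]
By Lemma \ref{lem:flag}, this bundle is filtered by line bundles $F=\Lambda_{k_1}^{-1}\otimes\dots\otimes\Lambda_{k_j}^{-1}\otimes A^{\boxtimes n}$, where indices may repeat. By \eqref{eq:codim} and \eqref{eq:hartogs}, we have $H^j(X,F)\cong H^j(C^n,F)$.

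Project $C^n$ onto the coordinates indexed by the set $\{k_1,\dots,k_j\}$. On each fiber, $F$ is an external product of at least $n-j$ line bundles of the form $A+\xi$, with $\xi$ effective of degree at most $j$. By Lemma \ref{lem:secant}, none of these has a nonzero section. The K\"unneth formula and the Leray spectral sequence give $H^i(C^n,F)=0$ for $i<n-j$. This range includes $i=j$, because $2j\leq2c-2<g-c=n$.
\end{proof}

This argument does not reach the range $2c+1\leq g\leq 3c-2$. Nor does it cover bielliptic curves of genus at least six when $c=2$, since $C^n\setminus X$ then has codimension two.

\end{document}
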